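\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{A sharp rank inequality for complexes with gaps in their homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal lower bound for the ratio between the rank of a finite free complex over a regular local $\QQ$-algebra of dimension $n$ and the length of its homology, when the homology is killed by the maximal ideal and sits in degrees at distance at least $g$ from each other. The bound grows like $(2\cos\frac{\pi}{2g+2})^n$, and it extends to arbitrary finite length homology at the cost of a multiplicity.
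\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring expectation in commutative algebra is that a free complex supported in high codimension has to be large. Let $(R,\fm)$ be a regular local ring of dimension $n$. The Koszul complex resolving $R/\fm$ has total rank $2^n$. By theorems of Walker \cite{W} and VandeBogert--Walker \cite{VW}, when $R$ contains a field no non-zero module of finite length has a smaller free resolution.

For complexes with several homology modules the situation is less clear. Avramov, Buchweitz and Iyengar conjectured that the bound $2^n$ persists for every bounded free complex $F$ with non-zero homology of finite length \cite[Conj.\ 5.3]{ABI}. This has been proved in characteristic two by VandeBogert \cite{V}, but it is false in the other characteristics, as shown by Iyengar and Walker \cite{IW}. Their counterexample has two homology modules, in adjacent degrees, both isomorphic to $R/\fm$. What remains of Walker's argument for such complexes is an estimate proportional to the Euler characteristic $\sum_i(-1)^i\ell(H_i(F))$, and this vanishes in the counterexample. For periodic complexes there is a second difficulty: the argument uses a filtration of $F$ by free modules with zero differential, and such a filtration need not exist (see \cite{ABI,BE}).

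One is thus led to ask which inequality replaces the conjectured one, starting with complexes whose homology is killed by $\fm$. The main result of this paper answers this question. The answer depends on how far apart the homology modules are. We say that $F$ has \emph{gap at least $g$} if $H_m(F)\neq0$ implies $H_{m+i}(F)=0$ for $0<i<g$. Every complex has gap at least $1$. For $j\geq2$, set
\begin{equation}\label{eq:c}
c(n,j):=\sum_{r=0}^{j-1}\,\Bigl|\,\sum_{i\geq0}(-1)^i\binom{n}{r+ij}\Bigr|.
\end{equation}
This integer lies between $(2\cos\frac{\pi}{2j})^n$ and $j\,(2\cos\frac{\pi}{2j})^n$, and it equals $2^n$ for $j>n$.

\begin{thm}\label{thm:main}
Let $(R,\fm)$ be a Cohen--Macaulay local ring of dimension $n\geq1$ containing a field, and let $g\geq1$ be an integer such that $2g+2$ is invertible in $R$.

{\rm (i)} Let $F$ be a finite free complex over $R$, bounded or periodic, with non-zero homology of finite length and with gap at least $g$. Then
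\[
\rk F\;\geq\;c(n,g+1)\cdot\frac{\ell(H(F))}{e(\ann H(F))}.
\]

{\rm (ii)} If $R$ is regular, the constant is optimal. There is a periodic complex as in {\rm (i)}, with $\fm H(F)=0$, for which equality holds. Moreover, for every $L\geq2$ there is a bounded one, with $\fm H(F)=0$, such that
\[
\frac{\rk F}{\ell(H(F))}=c(n,g+1)+\frac{2^n-c(n,g+1)}{L}.
\]
\end{thm}

Here $e(-)$ is the Hilbert--Samuel multiplicity, so the denominator in (i) is $1$ when $R$ is regular and $\fm H(F)=0$. As $g$ grows, the optimal exponential rates run through the sequence $\sqrt2,\ \sqrt3,\ \sqrt{2+\sqrt2},\ldots$, which converges to $2$. No internal grading and no condition on the Euler characteristic is needed. As a consequence, we locate the failure of the conjecture of Avramov, Buchweitz and Iyengar for this class of complexes, up to a constant factor.

\begin{cor}\label{cor:threshold}
Let $(R,\fm)$ be a regular local ring of dimension $n\geq1$ containing $\QQ$. Consider bounded finite free complexes $F$ with $H(F)\neq0$, $\fm H(F)=0$ and gap at least $g$.

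{\rm (i)} If $g+1\geq\frac{\pi}{2}\sqrt n$, all of them have rank at least $2^n$.

{\rm (ii)} If $g$ is odd and $g+1<\frac12\sqrt{\pi\lfloor n/2\rfloor}$, one of them has rank less than $2^n$.
\end{cor}

The proof of Theorem \ref{thm:main} goes as follows. Put $j=g+1$ and let $\Lambda$ be the exterior algebra on $n$ generators. Koszul duality turns $F$ into a differential $\mu$ on $\Lambda\otimes H(F)$ which raises the exterior degree by at least $j$. If $\mu$ raised it by exactly $j$, the inequality would follow by taking Euler characteristics in each residue class modulo $j$. This counting argument is well known; see the work of Deninger--Singhof \cite{DS} and Tirao \cite{T} on nilpotent Lie algebras, and that of Mark \cite{M} on cup homology. In general $\mu$ is not homogeneous, and its higher terms could cancel the classes counted in this way.

To rule this out, we construct a form $\Omega$ of degree $j$, with matrix coefficients and $\Omega^2=0$, whose homology lies in $j$ consecutive degrees. This window is too narrow for $\mu$ to act on it, so the generic member of the pencil spanned by $\mu$ and $\Omega$ has the homology of $\Omega$. Semicontinuity then bounds the homology of $\mu$ from below. The form $\Omega$ is the $j$-th power of a linear form whose coefficients commute up to a root of unity, and it also provides the extremal complexes.

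\medskip

Theorem \ref{thm:main} is a step towards the following weak form of the conjecture, which would give an exponential lower bound in the toral rank problem.

\begin{question}\label{q:exp}
Is there a constant $c>1$ such that $\rk F\geq c^n$ for every finite free complex with non-zero homology of finite length over a regular local ring of dimension $n$?
\end{question}

We do not settle this question. The ratio $\ell(H(F))/e(\ann H(F))$ can be too small for our inequality to be useful: for $H(F)=R/\fm^a$ it tends to $1/n!$ as $a$ grows. When $2$ is invertible and $R$ contains a field, the theorem gives a positive answer, with $c=\sqrt2$, for all complexes for which this ratio is at least $1$. These include the complexes whose homology is free over $R/J$ for a parameter ideal $J$.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} contains the estimates for $c(n,j)$ and the passage from complexes to differentials over the exterior algebra. The form $\Omega$ is constructed in Section \ref{sec:test}, and it is used in Section \ref{sec:twisted} to prove a lower bound for Koszul homology. Theorem \ref{thm:main} and Corollary \ref{cor:threshold} are deduced in Section \ref{sec:proof}. In Section \ref{sec:tori} we apply the same bound to fibrations over a torus.

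\bigskip

\noindent{\bf Notation.} Local rings are Noetherian. A complex is graded either by $\ZZ$ or by $\ZZ/M$ for a positive even integer $M$; in the second case it is called \emph{periodic}, and indices are read modulo $M$. Differentials of complexes have degree $-1$. A complex $F$ is \emph{finite free} if $\bigoplus_mF_m$ is a free module of finite rank $\rk F$. We put $H(F)=\bigoplus_mH_m(F)$ and write $\ell$ for length. More generally, $H(V,d)=\ker d/\im d$ for any endomorphism $d$ of square zero. For a field $k$, we denote by $\Lambda=\bigoplus_i\Lambda^i$ the exterior algebra over $k$ on generators $a_1,\ldots,a_n$ of degree one. Elements of $\Lambda$ act on $\Lambda$ by left multiplication.

\section{Preliminaries}\label{sec:prelim}

In this section we estimate the constants \eqref{eq:c} and recall how Koszul homology is computed by a differential over $\Lambda$.

\subsection{The constants}\label{subsec:constants}

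\begin{lem}\label{lem:constants}
For $n\geq1$ and $j\geq2$ we have
\[
\Bigl(2\cos\frac{\pi}{2j}\Bigr)^n\leq c(n,j)\leq j\Bigl(2\cos\frac{\pi}{2j}\Bigr)^n.
\]
Moreover $c(n,2)=2^{\lceil n/2\rceil}$, while $c(n,3)$ equals $2\cdot3^{(n-1)/2}$ for $n$ odd and $4\cdot3^{(n-2)/2}$ for $n$ even.
\end{lem}

\begin{proof}
Let $\chi_r=\sum_i(-1)^i\binom{n}{r+ij}$. For a complex number $z$ with $z^j=-1$ we have $(1+z)^n=\sum_{r=0}^{j-1}\chi_rz^r$. Taking $z=\exp(\pi\sqrt{-1}/j)$ gives the lower bound. Fourier inversion gives
\[
\chi_r=\frac1j\sum_{z^j=-1}z^{-r}(1+z)^n.
\]
This yields the upper bound and, for $j=2,3$, the stated values.
\end{proof}

\subsection{Twisted differentials}\label{subsec:twisted}

Let $V$ be a vector space with an endomorphism $d$ of square zero, and put $H=H(V,d)$. A splitting $V=H\oplus\im d\oplus V'$, with $\ker d=H\oplus\im d$, determines a \emph{contraction}. It consists of the inclusion $\iota:H\to V$, the projection $p:V\to H$, and the map $s:V\to V$ which inverts $d:V'\to\im d$ and vanishes on $H\oplus V'$. If $d$ is homogeneous for some grading, these maps can be chosen homogeneous.

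We will use the homological perturbation lemma in the following form (see, for example, \cite{C}; the proof does not involve a grading).

\begin{lem}\label{lem:HPL}
Let $\delta$ be an endomorphism of $V$ such that $(d+\delta)^2=0$ and $1+s\delta$ is invertible. Then $\delta':=p\,\delta(1+s\delta)^{-1}\iota$ has square zero, and $H(V,d+\delta)\cong H(H,\delta')$.
\end{lem}

\begin{definition}\label{def:twisted}
Let $H$ be a finite dimensional $k$-vector space. A \emph{twisted differential of order at least $j$} on $\Lambda\otimes H$ is a linear endomorphism $\mu$ such that
\[
\mu^2=0,\qquad\mu a_i=-a_i\mu\ \text{ for all } i,\qquad\mu(\Lambda^m\otimes H)\subseteq\Lambda^{\geq m+j}\otimes H\ \text{ for all } m.
\]
\end{definition}

Let $C$ be a complex of $k$-vector spaces with commuting chain endomorphisms $f_1,\ldots,f_n$ of degree zero. Its \emph{Koszul complex} $K(f;C)$ is the space $\Lambda\otimes C$ with the differential $d+\delta$, where
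\[
d(\alpha\otimes v)=(-1)^{\deg\alpha}\alpha\otimes d_Cv,\qquad\delta=\sum_ia_i\otimes f_i.
\]
The next lemma is a standard instance of Koszul duality.

\begin{lem}\label{lem:transfer}
Assume that $H(C)$ is finite dimensional, that $C$ has gap at least $g$, and that the $f_i$ act as zero on $H(C)$. Then there is a twisted differential $\mu$ of order at least $g+1$ on $\Lambda\otimes H(C)$ whose homology is isomorphic to $H(K(f;C))$.
\end{lem}

\begin{proof}
Choose a homogeneous contraction $(\iota,p,s)$ of $C$, so that $s$ has degree $1$. Extend it to $(\Lambda\otimes C,d)$, using for $s$ the same sign as for $d$. The operator $s\delta$ raises the exterior degree and is therefore nilpotent. By Lemma \ref{lem:HPL}, the homology of $K(f;C)$ is computed by
\[
\mu=\sum_{r\geq1}\mu_r,\qquad\mu_r=(-1)^{r-1}p\,\delta(s\delta)^{r-1}\iota.
\]
The maps $s$ and $\delta$ anticommute with each $a_i$, whereas $\iota$ and $p$ commute with it. Hence $\mu$ anticommutes with each $a_i$.

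The term $\mu_r$ maps $\Lambda^i\otimes H_m(C)$ to $\Lambda^{i+r}\otimes H_{m+r-1}(C)$. We have $\mu_1=0$ because the $f_i$ act as zero on homology, and $\mu_r=0$ for $2\leq r\leq g$ because of the gap.
\end{proof}

\section{A test differential}\label{sec:test}

In this section we construct the form to which all twisted differentials will be compared. Fix $j\geq2$ and a field $k$ in which $2j$ is invertible. We prove the following.

\begin{thm}\label{thm:test}
There exist a finite dimensional vector space $N\neq0$ and an element $\Omega\in\Lambda^j\otimes\End_k(N)$ with $\Omega^2=0$ such that:

{\rm (i)} the homology of $\Omega$ on $\Lambda\otimes N$ is concentrated in the exterior degrees $i$ with $|i-n/2|\leq(j-1)/2$;

{\rm (ii)} its dimension is $c(n,j)\dim N$.
\end{thm}

It is enough to prove this over a finite extension of $k$, since restriction of scalars multiplies all dimensions by the same number. We may thus assume that $k$ contains a primitive $2j$-th root of unity $q$. We first treat a $q$-commutative analogue of $\Lambda$, and then realize it by matrices over $\Lambda$.

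\subsection{A nilpotent operator at a root of unity}\label{subsec:strings}

Let $A_n$ be the graded algebra with generators $y_1,\ldots,y_n$ of degree one and relations
\begin{equation}\label{eq:relations}
y_i^2=0,\qquad y_ly_i=q\,y_iy_l\quad(i<l).
\end{equation}
The ordered square-free monomials form a basis. We regard $A_n$ as a graded module over the polynomial ring $k[E]$, with $E$ acting by left multiplication by $y_1+\cdots+y_n$.

A finite dimensional graded $k[E]$-module is a direct sum of \emph{strings}, that is, of modules with a homogeneous basis $v,Ev,\ldots,E^{m-1}v$ and with $E^mv=0$. We call $m$ the \emph{length} of the string and $\deg v+(m-1)/2$ its \emph{centre}. The computation below is an elementary version of the truncated Clebsch--Gordan rule for quantum $\mathfrak{sl}_2$ at a root of unity \cite{A}. Nilpotent operators of this kind were used as generalized differentials by Kapranov \cite{K}.

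\begin{prop}\label{prop:strings}
The module $A_n$ is a direct sum of strings of length $2j$ and of strings of length less than $2j$ with centre $n/2$.
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $A_0=k$ being clear. Write an element $v+y_nw$ of $A_n=A_{n-1}\oplus y_nA_{n-1}$ as a pair $(v,w)$, and let $E'$ be left multiplication by $y_1+\cdots+y_{n-1}$ on $A_{n-1}$. The relations \eqref{eq:relations} give
\[
E(v,w)=(E'v,\ v+q^{-1}E'w).
\]
Hence a decomposition of $A_{n-1}$ into strings $J$ induces a decomposition of $A_n$ into the submodules $J\oplus y_nJ$. Iterating the formula, we get
\begin{equation}\label{eq:power}
E^r(v,0)=\bigl((E')^rv,\ [r]\,(E')^{r-1}v\bigr),\qquad[r]:=1+q^{-1}+\cdots+q^{1-r}.
\end{equation}
Note that $[r]\neq0$ for $0<r<2j$, and that $[2j]=0$.

Let $J$ have length $m\leq2j$ and generator $v$. The module $J\oplus y_nJ$ has dimension $2m$ and is generated by $(v,0)$ and $(0,v)$. Its component of lowest degree is spanned by $(v,0)$. So it is the direct sum of the string generated by $(v,0)$ and of at most one other string, which starts in degree $\deg v+1$.

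If $m=2j$, then by \eqref{eq:power} the first string has length $2j$, and hence so does the second. If $m<2j$, the first string has length $m+1$ and the second has length $m-1$, being absent when $m=1$. In this case their centres exceed that of $J$ by $1/2$, so they equal $n/2$.
\end{proof}

\begin{cor}\label{cor:window}
The operator $E^j$ on $A_n$ has square zero, and its homology is concentrated in the degrees $i$ with $|i-n/2|\leq(j-1)/2$.
\end{cor}

\begin{proof}
It suffices to consider one string, of length $m\leq2j$ and with generator $v$. If $m=2j$, the homology of $E^j$ is zero. If $m\leq j$, it is the whole string. If $j<m<2j$, it has the basis $E^{m-j}v,\ldots,E^{j-1}v$. In the last two cases it occupies at most $j$ consecutive degrees, placed symmetrically around the centre of the string, which is $n/2$.
\end{proof}

\subsection{Matrix coefficients}\label{subsec:matrices}

We now prove Theorem \ref{thm:test}, in two steps.

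\medskip

\noindent{\bf Step 1.} (The form)
Put $\zeta=-q$, so that $\zeta^{2j}=1$. On a vector space $U$ with basis $(u_r)_{r\in\ZZ/2j}$, consider the usual shift and clock matrices
\[
Xu_r=u_{r+1},\qquad Zu_r=\zeta^ru_r.
\]
They satisfy $ZX=\zeta XZ$. Let $N=U^{\otimes n}$ and
\[
M_i=Z^{\otimes(i-1)}\otimes X\otimes1^{\otimes(n-i)}.
\]
The $M_i$ are invertible, and $M_lM_i=-q\,M_iM_l$ for $i<l$. Therefore the operators $a_i\otimes M_i$ on $\Lambda\otimes N$ satisfy \eqref{eq:relations}, and make $\Lambda\otimes N$ a graded left $A_n$-module. Define
\[
\Omega:=\Bigl(\sum_{i=1}^na_i\otimes M_i\Bigr)^j.
\]

\medskip

\noindent{\bf Step 2.} (Its homology)
The $A_n$-linear map $A_n\otimes N\to\Lambda\otimes N$ extending the identity of $N$ is given by
\[
y_{i_1}\cdots y_{i_r}\otimes v\longmapsto a_{i_1}\cdots a_{i_r}\otimes M_{i_1}\cdots M_{i_r}v.
\]
It preserves degrees, and it is bijective since the $M_i$ are invertible. It identifies $E^j\otimes1$ with $\Omega$. Thus $\Omega^2=0$ and (i) holds, by Corollary \ref{cor:window}.

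Finally, $(\Lambda\otimes N,\Omega)$ is the direct sum, over $0\leq r<j$, of the complexes
\[
\Lambda^r\otimes N\longrightarrow\Lambda^{r+j}\otimes N\longrightarrow\Lambda^{r+2j}\otimes N\longrightarrow\cdots.
\]
By (i), each of them has homology in at most one degree. The dimension of that homology is then the absolute value of the Euler characteristic. Summing over $r$ gives (ii) and completes the proof of Theorem \ref{thm:test}.

\section{Homology of twisted differentials}\label{sec:twisted}

This section is devoted to the following result, which is the core of the paper.

\begin{thm}\label{thm:twisted}
Let $j\geq2$ and assume that $2j$ is invertible in $k$. For every twisted differential $\mu$ of order at least $j$ on $\Lambda\otimes H$, we have
\[
\dim H(\Lambda\otimes H,\mu)\geq c(n,j)\dim H.
\]
\end{thm}

We place $\mu$ and the form $\Omega$ of Theorem \ref{thm:test} in a pencil of differentials, and then compare the generic member of the pencil with its two ends.

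\subsection{The pencil}\label{subsec:pencil}

Let $\mu$ act on the first two factors of $\Lambda\otimes H\otimes N$, and $\Omega$ on the first and the third. Since $\mu$ anticommutes with every $a_i$, we have
\[
\mu\Omega=(-1)^j\Omega\mu.
\]
If $j$ is odd, put $P=k$ and $\gamma=\gamma'=1$. If $j$ is even, put $P=k^2$ and let $\gamma,\gamma'$ be two anticommuting involutions of $P$. On the space
\[
W:=\Lambda\otimes H\otimes N\otimes P,
\]
graded by exterior degree, consider the operators
\[
\widetilde\mu=\mu\otimes\gamma,\qquad\widetilde\Omega=\Omega\otimes\gamma'.
\]
They anticommute and have square zero. Hence, over the field $K=k((t))$, the operator $\widetilde\Omega+t\widetilde\mu$ on $W_K=W\otimes_kK$ has square zero.

\begin{lem}\label{lem:generic}
We have $\dim_KH(W_K,\widetilde\Omega+t\widetilde\mu)=c(n,j)\dim H\dim N\dim P$.
\end{lem}

\begin{proof}
As $\gamma'$ is invertible, the homology of $\widetilde\Omega$ is a direct sum of $\dim H\dim P$ copies of the homology of $\Omega$ on $\Lambda\otimes N$. By Theorem \ref{thm:test} it has the dimension in the statement, and any two degrees in which it is non-zero differ by at most $j-1$.

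Choose a homogeneous contraction $(\iota,p,s)$ of $(W,\widetilde\Omega)$. The maps $\iota$ and $p$ have degree $0$, and $s$ has degree $-j$. The operator $1+ts\widetilde\mu$ is invertible over $k[[t]]$. By Lemma \ref{lem:HPL}, the homology of $\widetilde\Omega+t\widetilde\mu$ is that of the operator
\[
\sum_{r\geq0}(-1)^rt^{r+1}\,p\,\widetilde\mu(s\widetilde\mu)^r\iota
\]
on $H(W,\widetilde\Omega)\otimes_kK$. The term of index $r$ raises degrees by at least $(r+1)j-rj=j$. So every term is zero.
\end{proof}

\subsection{Specialization}\label{subsec:specialization}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
The operators $\widetilde\Omega+t\widetilde\mu$ and $\widetilde\mu+t^{-1}\widetilde\Omega$ have the same rank. The minors of the latter are polynomials in $t^{-1}$ whose constant terms are the minors of $\widetilde\mu$. Thus this rank is at least the rank of $\widetilde\mu$. The homology of an operator of square zero on $W$ has dimension $\dim W$ minus twice the rank, so
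\begin{align*}
\dim_KH(W_K,\widetilde\Omega+t\widetilde\mu)&\leq\dim H(W,\widetilde\mu)\\
&=\dim H(\Lambda\otimes H,\mu)\,\dim N\dim P.
\end{align*}
Now apply Lemma \ref{lem:generic} and divide by $\dim N\dim P$.
\end{proof}

Together with Lemma \ref{lem:transfer}, this gives the statement used in the rest of the paper.

\begin{cor}\label{cor:Koszul}
Assume that $2g+2$ is invertible in $k$. Let $C$ be a complex of $k$-vector spaces with finite dimensional homology and gap at least $g$. Let $f_1,\ldots,f_n$ be commuting chain endomorphisms of $C$ which act as zero on $H(C)$. Then
\[
\dim H(K(f;C))\geq c(n,g+1)\dim H(C).
\]
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first derive the inequality from Corollary \ref{cor:Koszul}. We then turn the form $\Omega$ into free complexes which show that it is optimal, and finally prove Corollary \ref{cor:threshold}. Throughout, $j=g+1$.

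\subsection{The inequality}\label{subsec:inequality}

There is a flat local extension $R\to R'$ such that $R'$ is complete, $\fm R'$ is its maximal ideal, and its residue field is algebraically closed. Such an extension preserves the dimension, the Cohen--Macaulay property, lengths and multiplicities, and it is compatible with homology and annihilators. So we may assume that $R$ is complete, with an algebraically closed coefficient field $k$. Lengths are then dimensions over $k$.

The ideal $I=\ann H(F)$ is $\fm$-primary. Since $k$ is infinite, $I$ has a reduction generated by a system of parameters $f_1,\ldots,f_n\in I$ \cite{NR}. Since $R$ is Cohen--Macaulay, this is a regular sequence, and
\[
\ell(R/(f))=e((f))=e(I).
\]
The Koszul complex $K(f;R)$ is a bounded resolution of $R/(f)$. Tensoring a bounded exact complex with $F$ gives an acyclic complex, by induction on the number of its terms; this holds for periodic $F$ as well. Hence
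\[
H(K(f;F))\cong H(F\otimes_RR/(f)).
\]
The right hand side is a subquotient of $F\otimes_RR/(f)$, so it has length at most $\rk F\cdot e(I)$. On the other hand, the $f_i$ act as zero on $H(F)$. Corollary \ref{cor:Koszul} therefore gives
\[
\rk F\cdot e(I)\geq c(n,j)\,\ell(H(F)),
\]
which is part (i) of Theorem \ref{thm:main}.

\subsection{The extremal complexes}\label{subsec:extremal}

Assume now that $R$ is regular. Let $k\subseteq R$ be a field, let $\kappa=R/\fm$, and let $x_1,\ldots,x_n$ generate $\fm$. Take $N$ and $\Omega$ over $k$ as in Theorem \ref{thm:test}. Let $S$ be either $\{1,\ldots,L\}$ or $\ZZ/2$, and set
\[
G:=\bigoplus_{i\in S}(R\otimes_k\Lambda\otimes_kN)\,e_i.
\]
With $\xi=\sum_lx_la_l$ and $\varepsilon=(-1)^{j+1}$, define
\begin{equation}\label{eq:G}
\partial(v\,e_i)=\varepsilon^i\xi v\,e_i+\Omega v\,e_{i+1},
\end{equation}
where $e_{L+1}=0$ in the first case. The relations $\xi^2=\Omega^2=0$ and $\Omega\xi=(-1)^j\xi\Omega$ give $\partial^2=0$.

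Place $(R\otimes\Lambda^m\otimes N)e_i$ in degree $n-m+ig$. Then $\partial$ has degree $-1$. So $G$ is a bounded complex when $S=\{1,\ldots,L\}$, and a $\ZZ/2g$-graded complex when $S=\ZZ/2$.

\begin{lem}\label{lem:homologyG}
The homology of $G$ is $\kappa\otimes_kN$ in each degree $ig$, for $i\in S$, and zero in the other degrees.
\end{lem}

\begin{proof}
Write $\partial=\partial_1+\partial_j$, where the index is the increase in exterior degree. The complex $(G,\partial_1)$ is a direct sum of Koszul complexes on $x_1,\ldots,x_n$, so it is exact in exterior degrees less than $n$.

Let $w\in G$ have lowest component $w_m$, of exterior degree $m<n$, and suppose that $\partial_1w_m=0$. Then $w_m=\partial_1u$ with $u$ of exterior degree $m-1$. Since $j\geq2$, all components of $w-\partial u$ have exterior degree greater than $m$.

Repeating this operation, we see that every cycle is homologous to an element of the part $G'\subseteq G$ of exterior degree $n$. All elements of $G'$ are cycles. Suppose that $z\in G'$ is a boundary, say $z=\partial w$. The same operation applies to $w$ as long as its lowest component has exterior degree less than $n-1$. So we may assume that $w$ has components in exterior degrees $n-1$ and $n$ only, and then $z=\partial_1w\in\fm G'$. Conversely, every element of $\fm G'$ is a boundary of this form. Thus $H(G)=G'/\fm G'$.
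\end{proof}

In particular, $G$ has gap at least $g$, its homology is killed by $\fm$, and $\ell(H(G))=|S|\dim N$. As $R$ is local, $G$ is the direct sum of a contractible complex and a finite free complex $F$ whose differential has entries in $\fm$. We have $H(F)\cong H(G)$ and
\[
\rk F=\dim_\kappa H(G\otimes_R\kappa).
\]
The differential of $G\otimes_R\kappa$ is given by $\Omega$ alone.

If $S=\ZZ/2$, Theorem \ref{thm:test} gives
\[
\rk F=2\,c(n,j)\dim N=c(n,j)\,\ell(H(F)).
\]
If $S=\{1,\ldots,L\}$, each of the $L-2$ inner summands contributes $c(n,j)\dim N$. The two outer ones contribute the kernel and the cokernel of $\Omega$, each of dimension $\frac12(2^n+c(n,j))\dim N$. Hence
\[
\rk F=\bigl((L-1)\,c(n,j)+2^n\bigr)\dim N,\qquad\ell(H(F))=L\dim N.
\]
This proves part (ii) and completes the proof of Theorem \ref{thm:main}.

\subsection{The threshold}\label{subsec:threshold}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
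(i) If $\ell(H(F))=1$, then $F$ is homotopy equivalent to a shift of the Koszul complex resolving $\kappa$, so $\rk F\geq2^n$. If $\ell(H(F))\geq2$, Theorem \ref{thm:main} and Lemma \ref{lem:constants} give
\[
\rk F\geq2^{n+1}\cos^n\frac{\pi}{2j}\geq2^{n+1}\Bigl(1-\frac{n\pi^2}{8j^2}\Bigr)\geq2^n.
\]

(ii) We use the example of \cite{IW}, with a power of the symplectic form in place of the form itself. Tensoring with the Koszul complex on one more parameter doubles the rank, so it is enough to treat the case $n=2m$. Let $\omega=a_1a_2+\cdots+a_{2m-1}a_{2m}$. Define $G$ by \eqref{eq:G} with $S=\{1,2\}$, $N=k=\QQ$ and $\Omega=\omega^{j/2}$. For this $S$ the relation $\Omega^2=0$ is not needed, and Lemma \ref{lem:homologyG} still holds.

By the hard Lefschetz theorem for the exterior algebra, every map $\Omega:\Lambda^{i-j}\to\Lambda^i$ is injective or surjective. The dimension of the cokernel of $\Omega$ on $\Lambda$ is then $\sum_i\max\{0,\binom ni-\binom n{i-j}\}$. In each residue class modulo $j$ this sum telescopes to a single binomial coefficient. The kernel has the same dimension as the cokernel. Hence the minimal complex $F$ obtained from $G$ satisfies
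\[
\rk F\leq2j\binom{2m}{m}\leq\frac{2j}{\sqrt{\pi m}}\,2^n<2^n.\qedhere
\]
\end{proof}

\section{A topological example: fibrations over a torus}\label{sec:tori}

Corollary \ref{cor:Koszul} limits the cancellation which can occur in the Serre spectral sequence of a fibration over a torus. For a space $X$, let $b(X)=\sum_i\dim H_i(X;\QQ)$.

\begin{prop}\label{prop:tori}
Let $X\to Y\to(S^1)^n$ be a Serre fibration with $b(X)<\infty$ and with trivial monodromy on $H_*(X;\QQ)$. Assume that any two distinct degrees in which $H_*(X;\QQ)$ is non-zero differ by at least $g$. Then
\[
b(Y)\geq c(n,g+1)\,b(X).
\]
In particular, one always has $b(Y)\geq2^{\lceil n/2\rceil}b(X)$, and $b(Y)\geq3^{n/2}b(X)$ if the rational homology of $X$ is concentrated in even degrees.
\end{prop}

\begin{proof}
Let $\widetilde Y$ be the pull-back of $Y$ to $\RR^n$. It is weakly equivalent to $X$. Its rational singular chain complex $C$ consists of free modules over $\QQ[t_1^{\pm1},\ldots,t_n^{\pm1}]$, where the $t_i$ generate the group of deck transformations. The elements $f_i=t_i-1$ form a regular sequence in this ring, so $K(f;C)$ computes the homology of $C/(f)C$, which is $H_*(Y;\QQ)$. They act as zero on $H(C)$ because the monodromy is trivial. We conclude by Corollary \ref{cor:Koszul} and Lemma \ref{lem:constants}.
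\end{proof}

When $Y$ is a two-step nilmanifold and $X$ is its central torus, the case $g=1$ is Tirao's inequality \cite{T}. There the differential is homogeneous. Proposition \ref{prop:tori} shows that the same bound holds for every fibre, whatever the higher differentials of the spectral sequence are.

\end{document}
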